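\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=\textit{\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}\newcommand{\fm}{\mathfrak m}\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\sA}{\mathsf A}\newcommand{\sB}{\mathsf B}\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}\newcommand{\sF}{\mathsf F}\newcommand{\sG}{\mathsf G}
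\newcommand{\Gv}{G^\vee}\newcommand{\fgv}{\fg^\vee}\newcommand{\XiS}{\widetilde\Xi}
\newcommand{\al}{\alpha}\newcommand{\ga}{\gamma}\newcommand{\si}{\sigma}
\newcommand{\pr}[2]{\langle #1\mid #2\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ad}{Ad}

\title{A functoriality criterion for the dual group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B22, 14L30, 11F70}
\keywords{Spherical variety, dual group, little Weyl group, moment map}

\begin{document}

\begin{abstract}
Knop proved that dominant and injective morphisms of $G$-varieties
induce homomorphisms of dual groups over the Langlands dual group
$\Gv$. We determine all homomorphisms between dual groups which
commute with the maps to $\Gv$, either exactly or up to
conjugation. On Lie algebras, conjugacy classes of the latter
correspond to morphisms between the targets of the invariant moment
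maps. As an application, we extend functoriality to subquotients for
an arbitrary parabolic subgroup and to correspondences between
cotangent bundles.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic zero and a
connected reductive $k$-group $G$ with Weyl group $W$. A $G$-variety
$X$ has a weight lattice $\Xi(X)$ and a little Weyl group $W_X$. The
quotient $L_X=(\Xi(X)\otimes k)/W_X$ is finite over $\ft^*/W$ and is
the natural target of the invariant moment map on $T^*X$ (see
\cite{WuM}, \cite{AB}).

Following work of Gaitsgory and Nadler \cite{GN}, Sakellaridis and
Venkatesh \cite{SV} attached to a spherical variety a dual group
$\Gv_X$ with Weyl group $W_X$, and predicted a homomorphism
$\phi_X:\Gv_X\to\Gv$. Knop and Schalke \cite{KS} constructed $\phi_X$
for all $G$-varieties. The cocharacter lattice $\XiS(X)$ of $\Gv_X$
is generated by $\Xi(X)$ and the spherical roots, and $\phi_X$
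realizes $W_X$ as a subgroup of $W$.

Knop \cite{Fun} then normalized $\phi_X$ and proved that a dominant
$G$-morphism $X\to Y$, or a generically injective one $Y\to X$, gives
a factorization of $\phi_Y$ through $\phi_X$. To our knowledge this is
the strongest functoriality theorem so far. We replace its hypothesis
by a necessary and sufficient condition.

\begin{theorem}\label{thm:A}
Let $X$ and $Y$ be arbitrary $G$-varieties.
\begin{enumerate}
\item A homomorphism $\eta:\Gv_Y\to\Gv_X$ with
$\phi_Y=\phi_X\circ\eta$ exists if and only if
$\Xi(Y)\subseteq\XiS(X)$ and $W_Y\subseteq W_X$.
\item The morphisms $L_Y\to L_X$ over $\ft^*/W$ are in natural
bijection with the $\Gv_X$-conjugacy classes of Lie algebra
homomorphisms $\eta:\fgv_Y\to\fgv_X$ for which $\phi_X\circ\eta$ is
$\Gv$-conjugate to $\phi_Y$.
\end{enumerate}
\end{theorem}

The second part applies when there is no morphism between $X$ and $Y$,
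and it extends to the case where only a Levi subgroup acts on $Y$.
This leads to the following result. For $P=G$, the choices $Z=X$ and
$Z=Y$ are the two situations of \cite{Fun}.

\begin{theorem}\label{thm:B}
Let $P\subseteq G$ be a parabolic subgroup with Levi quotient $M$, let
$X$ be a $G$-variety and $Y$ an $M$-variety. Suppose that some
$P$-variety $Z$ has a generically injective $P$-morphism to $X$ and a
dominant $P$-morphism to $Y$. Then there is a homomorphism
$\eta:M^\vee_Y\to\Gv_X$ with finite kernel such that
$\phi_X\circ\eta$ is $\Gv$-conjugate to
$\phi_Y:M^\vee_Y\to M^\vee\subseteq\Gv$.
\end{theorem}

We also obtain functoriality for correspondences between cotangent
bundles (Theorem~\ref{thm:corr}). In particular, the conjugacy class
of $\phi_X(\Gv_X)$ depends only on the Hamiltonian variety $T^*X$, and
not on its presentation as a cotangent bundle.

Theorems~\ref{thm:main} and \ref{thm:exact} are the precise forms of
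Theorem~\ref{thm:A}. Their proof starts from the fact that the
spherical roots span a direct summand of the root lattice. This allows
us to write each spherical root of $Y$, after conjugation, as a sum of
orthogonal roots of $X$, and so to find an $\mathfrak{sl}_2$-triple
for it in $\fgv_X$. The remaining relations hold because the weights
in which they live do not occur in $\fgv$. The same observation shows
that the resulting homomorphisms form an irreducible variety, so they
are all conjugate by rigidity.

In \cite{Fun}, the problem is reduced to a list of morphisms, which is
treated with the classification of spherical varieties. We use the
results of \cite{KS}, including the table of spherical roots, but
neither that list nor the main theorem of \cite{Fun}. The latter is
recovered in Remark~\ref{rem:knop}.

\section{The dual group and admissible maps}

All varieties are irreducible. Choose a maximal torus and a Borel
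subgroup $T\subseteq B\subseteq G$, and write
$S\subseteq\Phi\subset\Lambda$ for the simple roots, the roots and the
characters of $T$. We use a $W$-invariant scalar product on
$\Lambda\otimes\QQ$. The group $\Gv$ is taken over $\CC$, with a
pinning and with Cartan subalgebra $\ft^\vee=\Lambda\otimes\CC$.

For a $G$-variety $X$, the lattice $\Xi(X)\subseteq\Lambda$ consists
of the weights of the $B$-semiinvariant rational functions. The
spherical roots $\Sigma(X)$ are the outer normals of the cone of
central valuations, scaled to be primitive in $\ZZ S$. The set
$S^p=S^p(X)\subseteq S$ corresponds to the stabilizer of a general
$B$-orbit. Put
\[
\XiS(X)=\Xi(X)+\ZZ\Sigma(X),\qquad
\fa_X=\Xi(X)\otimes\CC\subseteq\ft^\vee.
\]
The support $|\si|$ of $\si\in\Sigma(X)$ is the set of simple roots
occurring in it. By \cite[\S5]{KS}, every spherical root is listed in
Table~\ref{tab}.

\begin{table}[ht]
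\caption{}\label{tab}
$\begin{array}{lll}
\text{type}&\si&|\si|\setminus S^p\\\hline
\sA_n,\ n\ge1&\al_1+\dots+\al_n&\{\al_1,\al_n\}\\
\sB_n,\ n\ge2&\al_1+\dots+\al_n&\{\al_1\}\text{ or }\{\al_1,\al_n\}\\
\sC_n,\ n\ge3&\al_1+2\al_2+\dots+2\al_{n-1}+\al_n&
 \{\al_2\}\text{ or }\{\al_1,\al_2\}\\
\sF_4&\al_1+2\al_2+3\al_3+2\al_4&\{\al_4\}\\
\sG_2&2\al_1+\al_2&\{\al_1\}\\
\sG_2'&\al_1+\al_2&\{\al_1,\al_2\}\\\hline
\sD_2&\al_1+\al_2&\{\al_1,\al_2\}\\
\sD_n,\ n\ge3&2\al_1+\dots+2\al_{n-2}+\al_{n-1}+\al_n&\{\al_1\}\\
\sB_3''&\al_1+2\al_2+3\al_3&\{\al_3\}\\\hline
\end{array}$
\end{table}

In the upper part of the table, $\si$ lies in $\Phi$, and we put
$\Gamma(\si)=\{\si\}$ and $\ell_\si=\fgv_{\si^\vee}$. In the lower
part, $\si\notin\Phi$ is a sum of two orthogonal roots, which form the
set $\Gamma(\si)=\{\ga_1,\ga_2\}$:
\[
\begin{array}{llll}
&\ga_1&\ga_2&\ga_1^\vee-\ga_2^\vee\\\hline
\sD_{n\ge2}&\al_1+\dots+\al_{n-2}+\al_{n-1}&
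\al_1+\dots+\al_{n-2}+\al_n&\al_{n-1}^\vee-\al_n^\vee\\
\sB_3''&\al_1+\al_2+2\al_3&\al_2+\al_3&\al_1^\vee-\al_2^\vee
\end{array}
\]
The only roots in the plane spanned by $\ga_1,\ga_2$ are
$\pm\ga_1,\pm\ga_2$, and no component of $\Phi$ of type $\sG_2$
contains both. Let $e_i\in\fgv_{\al_i^\vee}$ be the vectors of the
pinning. As in \cite{Fun}, define a line
$\ell_\si\subset\fgv_{\ga_1^\vee}\oplus\fgv_{\ga_2^\vee}$ by
\[
\CC(e_1-e_2),\qquad
[\fgv_{\al_1^\vee+\dots+\al_{n-2}^\vee},e_{n-1}-e_n],\qquad
[\fgv_{\al_2^\vee+\al_3^\vee},2e_1-e_2]
\]
in types $\sD_2$, $\sD_{n\ge3}$ and $\sB_3''$, respectively. It
projects onto both summands.

\begin{theorem}[{\cite[Prop.~5.4, Thms.~7.1, 7.3, 7.7]{KS},
\cite[\S2]{Fun}}]\label{thm:KS}
Let $X$ be a $G$-variety.
\begin{enumerate}
\item The lattice $\XiS(X)$ is orthogonal to $S^p$. For
$\si\in\Sigma(X)$, all $\ga^\vee$ with $\ga\in\Gamma(\si)$ have the
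same restriction $\si^\vee$ to $\XiS(X)$.
\item There is a connected complex reductive group $\Gv_X$ with
cocharacter lattice $\XiS(X)$, simple coroots $\si$ and simple roots
$\si^\vee$. Its Weyl group is $W_X$.
\item Let $\Gamma$ be the (disjoint) union of the $\Gamma(\si)$. The
$\ga^\vee$ with $\ga\in\Gamma$ are the simple roots of a reductive
subgroup of $\Gv$ containing $T^\vee$. Thus they are linearly
independent, and distinct $\ga,\delta\in\Gamma$ satisfy
$(\ga,\delta)\le0$ and $\ga^\vee-\delta^\vee\notin\Phi^\vee$.
\item There is a homomorphism $\phi_X:\Gv_X\to\Gv$ with finite kernel
which induces the inclusion $\XiS(X)\subseteq\Lambda$ and maps the
root space of each $\si^\vee$ onto $\ell_\si$.
\end{enumerate}
\end{theorem}

We fix $\phi_X$, denote its image by $G_X^*$, and regard $\fgv_X$ as a
subalgebra of $\fgv$ with Cartan subalgebra $\fa_X$. Its set of
coroots is $\Phi_X=W_X\Sigma(X)$.

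The $\mathfrak{sl}_2$ belonging to $\si$ sits diagonally in the sum of
the commuting $\mathfrak{sl}_2$'s belonging to $\Gamma(\si)$. So its
Weyl element normalizes $T^\vee$ and represents
\[
n_\si=\prod_{\ga\in\Gamma(\si)}s_\ga\in W.
\]
Therefore the normalizer in $G_X^*$ of the maximal torus
$G_X^*\cap T^\vee$ is $G_X^*\cap N(T^\vee)$. We obtain an embedding
\begin{equation}\label{eq:W}
W_X=(G_X^*\cap N(T^\vee))/(G_X^*\cap T^\vee)
=\langle n_\si\mid\si\in\Sigma(X)\rangle\subseteq W.
\end{equation}
In particular, each $\beta\in\Phi_X$ is primitive in $\ZZ S$, and
$\beta^\vee$ is the restriction of an element of $\Phi^\vee$.

From now on, $Y$ is a variety for a standard Levi subgroup
$M\subseteq G$, possibly $M=G$. We give $M^\vee\subseteq\Gv$ the
induced pinning and view $\phi_Y$ as a map to $\Gv$, with image
$M_Y^*$. Everything said so far then applies to $Y$ as well.

\begin{definition}
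A linear map $\iota:\fa_Y\to\fa_X$ is \emph{admissible} if it is the
restriction of an element of $W$ and $\iota W_Y\subseteq W_X\iota$. It
is \emph{integral} if moreover $\iota\,\Xi(Y)\subseteq\XiS(X)$. A
homomorphism $\eta:\fm_Y^\vee\to\fgv_X$ is \emph{compatible} if it is
the restriction of $\Ad(g)$ for some $g\in\Gv$.
\end{definition}

The main results can now be stated precisely.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Every admissible map $\iota$ extends to a homomorphism
$\eta:\fm_Y^\vee\to\fgv_X$. Every extension is compatible, and any two
are conjugate under the centralizer of $\iota(\fa_Y)$ in $\Gv_X$.
\item We have $\iota\,\Sigma(Y)\subseteq\ZZ\Sigma(X)$, and $\eta$
integrates to a homomorphism $M_Y^\vee\to\Gv_X$ if and only if $\iota$
is integral.
\item The following sets are in natural bijection: admissible maps
modulo $W_X$; compatible homomorphisms modulo $\Gv_X$; morphisms
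$L_Y\to L_X$ over $\ft^*/W$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:exact}
The inclusion $M_Y^*\subseteq G_X^*$ holds if and only if
$\fa_Y\subseteq\fa_X$ and $W_Y\subseteq W_X$ as subgroups of $W$. It
lifts to a homomorphism $M_Y^\vee\to\Gv_X$ if and only if, in
addition, $\Xi(Y)\subseteq\XiS(X)$.
\end{theorem}

\begin{remark}
The notion of an admissible map is modeled on the work of Adams and
Mahmud \cite{AM} on classifying spaces. For general reductive
subgroups such maps need not extend. For example, $\mathrm{Sp}(2n)$
and $\mathrm{SO}(2n+1)$ share a maximal torus in $\mathrm{SL}(2n+1)$
and their Weyl groups act on it in the same way, but neither is
conjugate to a subgroup of the other.
\end{remark}

\section{Properties of spherical roots}

In this section $\Sigma$ stands for $\Sigma(X)$ or $\Sigma(Y)$, and
$\fa$ for $\fa_X$ or $\fa_Y$. The first lemma is proved in
Section~\ref{sec:app}.

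\begin{lemma}\label{lem:sat}
$\QQ\Sigma\cap\ZZ S=\ZZ\Sigma$.
\end{lemma}

\begin{lemma}\label{lem:three}
If $\lambda\in W\Sigma$ and $\ga\in\Phi$, then
$|\pr\lambda{\ga^\vee}|\le3$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $\lambda=\ga_1+\ga_2\in\Sigma\setminus\Phi$
and $\pr\lambda{\ga^\vee}\ge4$. Both numbers $\pr{\ga_i}{\ga^\vee}$
are then positive. Hence $\ga\ne\ga_i$, and the three roots lie in one
component of $\Phi$, which is not of type $\sG_2$. So both numbers
equal $2$ and $\|\ga_i\|^2=2\|\ga\|^2$. This gives
$\|\lambda-2\ga\|^2=0$, although $\lambda$ is primitive.
\end{proof}

\begin{lemma}\label{lem:weight}
For distinct $\si,\tau\in\Sigma$, the linear form
$\si^\vee-\tau^\vee$ is not a weight of $\fa$ in $\fgv$.
\end{lemma}

\begin{proof}
The form is nonzero. Suppose it is the restriction of $\ga^\vee$,
where $\ga\in\Phi$. Then
\[
\pr\si{\ga^\vee}=2-\pr\si{\tau^\vee},\qquad
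-\pr\tau{\ga^\vee}=2-\pr\tau{\si^\vee}.
\]
By Lemma~\ref{lem:three}, the two Cartan integers are both $0$ or both
$-1$. So both expressions have the same value $m\in\{2,3\}$.

Scale the scalar product so that $\|\ga\|=1$. Let $\si'$ be the sum of
the elements of $\Gamma(\si)$ which are not orthogonal to $\ga$, and
define $\tau'$ likewise. The integers $\pr\delta{\ga^\vee}$,
$\delta\in\Gamma(\si)$, have sum $m$. None of them is negative, since
the other would then be $3$ and both roots would lie in a component of
type $\sG_2$. If $\pr\delta{\ga^\vee}>0$, then
$\|\delta\|^2=\pr\delta{\ga^\vee}/\pr\ga{\delta^\vee}
\le\pr\delta{\ga^\vee}$. Hence $\|\si'\|^2\le m$, and similarly
$\|\tau'\|^2\le m$. Parts \textit{iii)} and \textit{i)} of
Theorem~\ref{thm:KS} give
\[
2(\si',\tau')\ge2(\si',\tau)=\|\si'\|^2\pr\tau{\si^\vee}
=-(m-2)\|\si'\|^2.
\]
Thus $\|\si'-\tau'\|^2\le(m-1)\|\si'\|^2+\|\tau'\|^2\le m^2$. Since
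$(\si'-\tau',\ga)=m$, the Cauchy--Schwarz inequality forces
\[
\si'-\tau'=m\ga,\qquad\|\si'\|^2=\|\tau'\|^2=m.
\]
If $\si'=\si$ and $\tau'=\tau$, this contradicts Lemma~\ref{lem:sat}.
So by symmetry we may assume $\si'\ne\si$, whence
$\si'\in\Gamma(\si)$. Then $\tau'=s_\ga\si'$ is a root, so
$\tau'\in\Gamma(\tau)$. But
$(\si')^\vee-(\tau')^\vee=\frac2m(\si'-\tau')=\ga^\vee$, contrary to
Theorem~\ref{thm:KS}\,\textit{iii)}.
\end{proof}

We shall use two standard facts about a reduced root system $\Psi$ and
a subsystem $\Psi'=\Psi\cap V$ cut out by a subspace $V$. An element
of $W(\Psi)$ fixing $V^\perp$ pointwise lies in $W(\Psi')$, and
$\ZZ\Psi\cap\QQ\Psi'=\ZZ\Psi'$. The next lemma is a relative of
Panyushev's description of nilpotent orbits of height at most $3$ by
orthogonal roots \cite{Pan}.

\begin{lemma}\label{lem:orth}
Let $\Psi$ be a reduced root system and $\lambda\in\ZZ\Psi$. Assume
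that $-\lambda\in W(\Psi)\lambda$ and that
$|\pr\lambda{\beta^\vee}|\le3$ for all $\beta\in\Psi$. Then
$\lambda=\beta_1+\dots+\beta_r$ with pairwise orthogonal
$\beta_i\in\Psi$ such that
$\beta_i^\vee\pm\beta_j^\vee\notin\Psi^\vee$.
\end{lemma}

\begin{proof}
The last property is automatic. If it failed, then applying
$s_{\beta_j}$ if necessary would show that
$\beta_i^\vee+\beta_j^\vee$ is a coroot, and it has value $4$ on
$\lambda$.

For the rest we use induction on the rank and assume $\lambda\ne0$.
The longest element $w_0$ for a chamber containing $\lambda$ satisfies
$w_0\lambda=-\lambda$. Intersecting $\Psi$ with the $(-1)$-eigenspace
of $w_0$, we may assume $-1\in W(\Psi)$. We may also assume that
$\Psi$ is irreducible and $\lambda$ is dominant.

We claim that some coroot has value $2$ on $\lambda$. Suppose not. A
nonzero element of $\ZZ\Psi$ is not minuscule, so the highest coroot
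has value $3$. If a simple coroot has value $1$, then all simple
coroots have value $0$ or $1$. Passing from it to the highest coroot
by adding simple coroots, we meet the value $2$. Otherwise
$\lambda=3\omega$ with $\omega$ minuscule. But $-1\in W(\Psi)$ implies
$2\omega\in\ZZ\Psi$, so $\omega\in\ZZ\Psi$, which is impossible.

So let $\pr\lambda{\beta^\vee}=2$ and put $\Psi'=\Psi\cap\beta^\perp$.
The element $-s_\beta$ fixes $\beta$ and therefore lies in $W(\Psi')$.
It sends $\lambda-\beta$ to its negative, so
$\lambda-\beta\in\ZZ\Psi\cap\QQ\Psi'=\ZZ\Psi'$. The coroots of $\Psi'$
take the same values on $\lambda-\beta$ as on $\lambda$, and the
induction hypothesis applies.
\end{proof}

\section{Extension of admissible maps}

Let $\iota$ be admissible and the restriction of $w\in W$. Let $H$ be
one of the groups $G_X^*$ and $\Gv$, and let $\fa_Y$ act on $\fh$
through $\iota$. For $\tau\in\Sigma(Y)$ consider the set
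\[
E_\tau(\fh)=\{(e,f)\in\fh_{\tau^\vee}\times\fh_{-\tau^\vee}
\mid[e,f]=\iota\tau\},
\]
where the subscripts denote weight spaces for $\fa_Y$.

\begin{lemma}\label{lem:triple}
We have $\iota\tau\in\ZZ\Sigma(X)$, and $E_\tau(\fgv_X)$ is not empty.
\end{lemma}

\begin{proof}
Put $\lambda=\iota\tau$ and $F=\iota(\ker\tau^\vee)$, and let $\Psi$
be the set of $\beta\in\Phi_X$ with $\beta^\vee|_F=0$. Choose
$v\in W_X$ with $v\iota=\iota n_\tau$. It fixes $F$ pointwise, so
$v\in W(\Psi)$. From $v\lambda=-\lambda$ we get $\lambda\in\QQ\Psi$.
As $\lambda=w\tau\in\ZZ S$, Lemma~\ref{lem:sat} yields
$\lambda\in\ZZ\Phi_X\cap\QQ\Psi=\ZZ\Psi$.

The coroots of $\Psi$ are restrictions of elements of $\Phi^\vee$. By
Lemma~\ref{lem:three} for $Y$, we can therefore write
$\lambda=\sum\beta_i$ as in Lemma~\ref{lem:orth}. The root
$\mathfrak{sl}_2$-triples $(x_i,\beta_i,y_i)$ of $\fgv_X$ commute with
each other, so $[\sum x_i,\sum y_i]=\lambda$. Finally,
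$\beta_i^\vee\circ\iota$ vanishes on $\ker\tau^\vee$ and has value $2$
on $\tau$. Hence it equals $\tau^\vee$, and
$(\sum x_i,\sum y_i)\in E_\tau(\fgv_X)$.
\end{proof}

\begin{lemma}\label{lem:rigid}
The homomorphisms $\fm_Y^\vee\to\fh$ extending $\iota$ form exactly
one orbit under the centralizer $H_0$ of $\iota(\fa_Y)$ in $H$.
\end{lemma}

\begin{proof}
Evaluating an extension on Chevalley generators gives a point of
$E=\prod_\tau E_\tau(\fh)$. Conversely, let $(e_\tau,f_\tau)_\tau$ be
any point of $E$. Since $w$ permutes $\Phi^\vee$, the weights of
$\fa_Y$ in $\fgv$ are the same whether it acts directly or through
$\iota$. So Lemma~\ref{lem:weight} gives $[e_\si,f_\tau]=0$ for
$\si\ne\tau$. The Serre relations follow from the theory of finite
dimensional $\mathfrak{sl}_2$-modules. Thus $E$ is the set of all
extensions. It is not empty by Lemma~\ref{lem:triple}.

The points of $E_\tau(\fh)$ are the $\mathfrak{sl}_2$-triples with
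semisimple element $\iota\tau$ in the centralizer of
$\iota(\ker\tau^\vee)$, which is reductive. By Mal'cev's theorem
\cite[\S3.4]{CM}, triples with the same semisimple element are
conjugate under the centralizer of that element. So $E_\tau(\fh)$ is
one $H_0$-orbit. The group $H_0$ is the centralizer of a torus, hence
connected, and therefore $E$ is irreducible.

Write $\fm_Y^\vee=\mathfrak z\oplus\mathfrak s$ with $\mathfrak z$
central and $\mathfrak s$ semisimple, and let $C$ be the centralizer
of $\iota(\mathfrak z)$ in $H$. By Whitehead's lemma, every $C$-orbit
in the variety of homomorphisms $\mathfrak s\to\operatorname{Lie}C$ is
open (see \cite{NR}). The irreducible set $E$ thus maps into a single
orbit, so any two extensions are $C$-conjugate. Both restrict to
$\iota$, so the conjugating element lies in $H_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{i)} Lemma~\ref{lem:rigid} for $H=G_X^*$ gives existence and
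uniqueness. If $\dot w\in\Gv$ represents $w$, then $\eta$ and
$\Ad(\dot w)$ are two extensions of $\iota$ with values in $\fgv$. The
same lemma for $H=\Gv$ shows that $\eta$ is compatible.

\textit{ii)} The first assertion is in Lemma~\ref{lem:triple}. It
shows that $\iota$ is integral if and only if
$\iota\,\XiS(Y)\subseteq\XiS(X)$. These are the cocharacter lattices,
so this is the condition for $\eta$ to integrate.

\textit{iii)} Let $\eta$ be compatible. After conjugation by $G_X^*$,
it restricts to a map $\iota:\fa_Y\to\fa_X$. Recall that two linear
maps into a Cartan subalgebra which are conjugate under a connected
reductive group are conjugate under its Weyl group. For $\Gv$, this
shows that $\iota$ comes from $W$. For $G_X^*$, it shows that
$\iota W_Y\subseteq W_X\iota$ and that the class of $\eta$ determines
$W_X\iota$. With \textit{i)}, this gives the first bijection.

Admissible maps are defined over $\QQ$, so they induce morphisms
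$L_Y\to L_X$ over $\ft^*/W$. Conversely, let $\theta$ be such a
morphism. The space $\Xi(Y)\otimes k$ is covered by the finitely many
closed sets
\[
\{a\mid wa\in\Xi(X)\otimes k\text{ and }\theta[a]=[wa]\},\qquad w\in W,
\]
so it equals one of them. Let $\iota$ be the restriction of that $w$.
By the same irreducibility argument, two linear maps with the same
composition to $L_X$ differ by an element of $W_X$. Hence $\iota$ is
admissible and unique modulo $W_X$.
\end{proof}

\section{Inclusions of dual groups}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The two conditions are necessary by \eqref{eq:W} and the equality
$\fa_X=\fgv_X\cap\ft^\vee$. The assertion on lifting follows from
Theorem~\ref{thm:main}\,\textit{ii)}.

Now assume $\fa_Y\subseteq\fa_X$ and $W_Y\subseteq W_X$. It suffices
to show $\ell_\tau\subseteq\fgv_X$ for all $\tau\in\Sigma(Y)$. Indeed,
let $(e,\tau,f)$ be an $\mathfrak{sl}_2$-triple with
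$e,\tau\in\fgv_X$. A $G_X^*$-equivariant projection $\fgv\to\fgv_X$
produces a triple $(e,\tau,f')$, and so $f=f'\in\fgv_X$.

We first note that for $\ga\in\Phi$,
\begin{equation}\label{eq:root}
s_\ga\in W_X\iff\ga\in\Phi_X\quad\Longrightarrow\quad
\fgv_{\ga^\vee}\subseteq\fgv_X.
\end{equation}
If $s_\ga\in W_X$, then it acts on $\fa_X$ as a reflection, because
$W_X$ acts faithfully. So a multiple of $\ga$ lies in $\Phi_X$, and
$\ga\in\Phi_X$ by primitivity. If $\ga\in\Phi_X$, then it is
$W_X$-conjugate to an element of $\Sigma(X)\cap\Phi$, and both other
assertions follow from \eqref{eq:W}.

This settles the case $\tau\in\Phi$. Otherwise let
$\Gamma(\tau)=\{\ga_1,\ga_2\}$, let $V$ be its span, and put
$\Psi=\Phi_X\cap V$. The $(-1)$-eigenspace of
$n_\tau=s_{\ga_1}s_{\ga_2}\in W_X$ on $\fa_X$ is $V\cap\fa_X$. So this
space is spanned by $\Psi$.

Suppose $V\subseteq\fa_X$. By Lemma~\ref{lem:sat},
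$\ZZ\Psi=V\cap\ZZ S=\ZZ\ga_1+\ZZ\ga_2$. By Lemma~\ref{lem:three}, any
$a\ga_1+b\ga_2\in\Psi$ has $|a|,|b|\le1$. The vectors
$\pm\ga_1\pm\ga_2$ span a proper sublattice, so $\Psi$ contains one of
the $\ga_i$. Then both $s_{\ga_i}$ lie in $W_X$, and \eqref{eq:root}
gives $\ell_\tau\subseteq\fgv_X$.

There remains the case $V\cap\fa_X=\CC\tau$. Here $\tau=v\si$ with
$v\in W_X$ and $\si\in\Sigma(X)$. The elements $n_\tau$ and
$vn_\si v^{-1}$ of $W_X$ agree on $\fa_X$, so they are equal. Hence
$v\Gamma(\si)$ spans $V$, which forces
$v\Gamma(\si)=\{\ga_1,\ga_2\}$. Consequently $\ga_1^\vee-\ga_2^\vee$
vanishes on $\fa_X$, and the root space $\ell$ of $\fgv_X$ with coroot
$\tau$ lies in $\fgv_{\ga_1^\vee}\oplus\fgv_{\ga_2^\vee}$. We have to
show $\ell=\ell_\tau$.

Let $\Sigma_0$ be the set of elements of $\Sigma(X)$ with support in
$|\tau|$. The element $\tau\in\Phi_X$ is a nonnegative combination of
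$\Sigma_0$. So $\ell$ lies in the Lie algebra generated by the
$\ell_\si$ with $\si\in\Sigma_0$. Write such a $\si$ as
$\sum c_i\al_i$, numbering $|\tau|$ as in Table~\ref{tab}, and use
$\pr\si{\ga_1^\vee-\ga_2^\vee}=0$.

\emph{Type $\sD_2$:} The equation is $c_1=c_2$, so $\tau\in\Sigma_0$.

\emph{Type $\sB_3''$:} The equation is $3c_1-3c_2+c_3=0$. Some
$\si\in\Sigma_0$ has $c_3>0$, hence $c_3\ge3$, and the table shows
$\si=\tau$.

\emph{Type $\sD_n$, $n\ge3$:} The equation is $c_{n-1}=c_n$. So $\si$
is a root supported in $\{\al_1,\dots,\al_{n-2}\}$, or
$\al_{n-2}+\al_{n-1}+\al_n$, or
$2\al_j+\dots+2\al_{n-2}+\al_{n-1}+\al_n$ with $1\le j\le n-1$. In
each case $\ell_\si$ lies in the Lie algebra $\mathfrak n$ generated
by $e_1,\dots,e_{n-2}$ and $u=e_{n-1}-e_n$; in the second case it is
spanned by $[u,[u,e_{n-2}]]$. Thus $\mathfrak n$ contains $\ell$ and
$\ell_\tau$. Consider the automorphism of the $\sD_n$-subalgebra which
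preserves its Cartan subalgebra, fixes $e_1,\dots,e_{n-2}$, and
exchanges $e_{n-1}$ and $-e_n$. It is trivial on $\mathfrak n$ and
exchanges $\fgv_{\ga_1^\vee}$ and $\fgv_{\ga_2^\vee}$. It fixes only
one line of their sum pointwise, so $\ell=\ell_\tau$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\begin{remark}\label{rem:knop}
The main theorem of \cite{Fun} follows from Theorem~\ref{thm:exact}
and Knop's Harish-Chandra isomorphism \cite{HC}. Let $\varrho$ be the
half-sum of the positive roots. It is annihilated by each
$\ga_1^\vee-\ga_2^\vee$, so $W_X$ preserves
$\varrho+\Xi(X)\otimes k$. For smooth $X$, the $W_X$-invariant
polynomials on this affine space are identified in \cite{HC} with an
algebra $\mathcal Z(X)$ of invariant differential operators, by means
of their eigenvalues on $B$-semiinvariants. A dominant morphism
$X\to Y$ or an injective morphism $Y\to X$ of smooth $G$-varieties
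induces $\mathcal Z(X)\to\mathcal Z(Y)$ by descent or restriction of
operators. So for $u\in W_Y$, all $W_X$-invariants agree at $\varrho$
and $u\varrho$. As $\varrho$ is regular, $u\in W_X$. The singular case
follows by equivariant resolution. The inclusion
$\Xi(Y)\subseteq\Xi(X)$ is recalled in (F4) below.
\end{remark}

\section{Correspondences and parabolic restriction}

For smooth $X$ let $\mu:T^*X\to\fg^*$ be the moment map. Composing
with $\fg^*\to\fg^*/\!\!/G=\ft^*/W$ makes $T^*X$ a variety over
$\ft^*/W$, and likewise for $T^*Y$. We need the following known facts.
The first three are due to Knop (\cite[\S\S6, 9]{WuM},
\cite[\S\S2, 3, Thm.~7.4]{AB}; see also \cite[\S22]{Tim}).

\begin{enumerate}[label=(F\arabic*)]
\item There is a $G$-invariant morphism $\psi_X:T^*X\to L_X$ over
$\ft^*/W$ which identifies $k[L_X]$ with the integral closure of the
image of $k[\ft^*]^W$ in $k[T^*X]$.
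\item For general $x\in X$, the characters of $B$ which are trivial on
$B_x$ are the elements of $\Xi(X)$. If $\chi\in\Xi(X)$ and
$\xi\in T_x^*X$ satisfy $\mu(\xi)|_\fb=d\chi$, then
$\psi_X(\xi)=[\chi]$.
\item If $\Sigma(G/H)$ is empty, then $H$ contains a maximal unipotent
subgroup of $G$.
\item For a dominant $G$-morphism $X\to X'$ or an injective one
$X'\to X$ of arbitrary $G$-varieties, we have
$\Xi(X')\subseteq\Xi(X)$ \cite[proof of Lemma~3.1]{Fun}, and the
inclusion $\fa_{X'}\subseteq\fa_X$ is admissible. A general orbit in
$X$ has the same $\fa_X$ and $W_X$ as $X$ \cite[Satz~6.5]{WuM}.
\end{enumerate}

\begin{theorem}\label{thm:corr}
Let $X$ and $Y$ be smooth, and let $C$ be a variety with morphisms
$p:C\to T^*X$ and $q:C\to T^*Y$ which induce the same map to
$\ft^*/W$. Assume that $q$ is dominant with irreducible general
fibers. Then there is a unique $\theta:L_Y\to L_X$ over $\ft^*/W$ with
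$\psi_X\circ p=\theta\circ\psi_Y\circ q$. Thus $C$ determines a
conjugacy class of compatible homomorphisms $\fm_Y^\vee\to\fgv_X$.
\end{theorem}

\begin{proof}
The field $k(T^*Y)$ is algebraically closed in $k(C)$. The pull-back
to $C$ of a function on $L_X$ is integral over $k[\ft^*]^W$. So it
lies in $k(T^*Y)$, by normality in $k[T^*Y]$, and by (F1) in $k[L_Y]$.
This defines $\theta$. Now apply
Theorem~\ref{thm:main}\,\textit{iii)}.
\end{proof}

\begin{corollary}
Let $X$ and $Y$ be smooth $G$-varieties such that $T^*X$ and $T^*Y$
are equivariantly birational over $\fg^*$. Then $G_X^*$ and $G_Y^*$
are conjugate in $\Gv$. If $X$ and $Y$ are quasi-affine, some such
conjugation lifts to an isomorphism $\Gv_Y\to\Gv_X$.
\end{corollary}

\begin{proof}
The graph gives mutually inverse morphisms between $L_Y$ and $L_X$. So
there is a bijection $\iota=w|_{\fa_Y}$ onto $\fa_X$ such that $\iota$
and $\iota^{-1}$ are admissible. This proves the first assertion.

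If $X$ is quasi-affine, a general orbit of $T^*X$ contains a point
$\xi$ with $a=\mu(\xi)\in\Xi(X)\otimes k$ and $\psi_X(\xi)=[a]$, for
which $G_\xi$ is the common kernel of $\Xi(X)$ in the Levi subgroup
$G_a$ (\cite[\S3]{AB}, \cite[\S8]{Tim}). Take such points $\xi$ for
$X$ and $\xi'$ for $Y$, with moments $a$ and $a'$, such that $\xi$
corresponds to $g\xi'$. Changing $w$ by an element of $W_X$, we have
$ga'=a=wa'$. So $g\in\dot wG_{a'}$ for a representative
$\dot w\in N_G(T)$. Since $G_{\xi'}$ is normal in $G_{a'}$, we get
$G_\xi=\dot wG_{\xi'}\dot w^{-1}$. Intersecting with $T$ gives
$w\,\Xi(Y)=\Xi(X)$. Hence $\iota$ and $\iota^{-1}$ are integral.
\end{proof}

We turn to Theorem~\ref{thm:B}, where the main issue is integrality.
Let first $X=G/H$, with cotangent space $\fh^\perp\subseteq\fg^*$ at
the base point. We keep this point fixed and vary the parabolic
subgroup. Characters of any Borel subgroup are identified with
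$\Lambda$ by conjugation.

For a parabolic subgroup $Q$ with unipotent radical $U$, put
$Y_Q=Q/(Q\cap H)U$. This is a homogeneous space of the Levi quotient
$Q/U$. Restriction to $\mathfrak q$ is a linear surjection $r$ from
$(\fh+\fu)^\perp$ onto the cotangent space of $Y_Q$ at its base point,
and it commutes with the maps to $\ft^*/W$. So
$C=Q\times^{Q\cap H}(\fh+\fu)^\perp$ maps to $T^*X$, and it maps onto
$T^*Y_Q$ with irreducible fibers. Theorem~\ref{thm:corr} gives
$\theta_Q:L_{Y_Q}\to L_X$ with
\begin{equation}\label{eq:theta}
\psi_X(\xi)=\theta_Q(\psi_{Y_Q}(r\xi))\qquad
\text{for }\xi\in(\fh+\fu)^\perp.
\end{equation}
Let $\iota_Q$ be an admissible map inducing $\theta_Q$. To show that
it is integral, we move through the flag variety along minimal
parabolic subgroups, a technique used for $B$-orbits in \cite{Orb}.

\begin{lemma}\label{lem:int}
The map $\iota_Q$ is integral for every $Q$.
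\end{lemma}

\begin{proof}
Let $B'$ be a Borel subgroup and $\chi$ a character of $B'$ which is
trivial on $B'\cap H$. The $\xi\in\fh^\perp$ with
$\xi|_{\fb'}=d\chi$ form a nonempty affine space, which lies over the
point $W\chi$ of $\ft^*/W$. As $L_X$ is finite over $\ft^*/W$, the map
$\psi_X$ has a constant value $c_X(B',\chi)$ on this space. Call $B'$
\emph{good} for $X$ if $c_X(B',\chi)$ lies in the image of $\XiS(X)$
for all such $\chi$. This property is invariant under
$H$-conjugation. By (F2), it holds on a dense open subset of the flag
variety.

If $B'\subseteq Q$, then $(X,B')$ and $(Y_Q,B'/U)$ give rise to the
same characters $\chi$, and \eqref{eq:theta} yields
\begin{equation}\label{eq:c}
c_X(B',\chi)=\theta_Q(c_{Y_Q}(B'/U,\chi)).
\end{equation}
For general $B'\subseteq Q$, (F2) says that $\chi$ runs through
$\Xi(Y_Q)$ and that the right hand side is $[\iota_Q\chi]$. Hence:
\begin{equation}\label{eq:dense}
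\text{if a general Borel subgroup of $Q$ is good, then $\iota_Q$ is
integral.}
\end{equation}
It therefore suffices to show that all Borel subgroups are good.

\emph{The case $S=\Sigma(X)=\{\al\}$:} Let $z\in T$ be in the common
kernel of $\XiS(X)=\Xi(X)+\ZZ\al$. Then $z$ is central, and (F2) shows
that $zu\in H$ for some unipotent $u$. By Jordan decomposition
$z\in H$, so $\chi(z)=1$. Thus $\chi$ and $s_\al\chi$ lie in
$\XiS(X)$, and one of them represents $c_X(B',\chi)$.

\emph{The case $S=\{\al\}$, $\Sigma(X)=\varnothing$:} By (F3), the
group $H$ has an open orbit in the flag variety $\mathbb P^1$ which
misses at most one point. This orbit consists of good Borel subgroups,
so we may assume $H\subseteq B'$. Choose $B''\ne B'$ and put
$T'=B'\cap B''$. Let $\chi''$ be the character of $B''$ which agrees
with $\chi$ on $T'$. It is trivial on $B''\cap H=T'\cap H$. Let
$\xi\in\fg^*$ be equal to $d\chi$ on $\ft'$ and zero on both root
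spaces. Then $\xi\in\fh^\perp$ and
$c_X(B',\chi)=\psi_X(\xi)=c_X(B'',\chi'')$. So $B'$ is good.

\emph{The general case:} Let $Q$ have semisimple rank one, and suppose
that a general Borel subgroup of $Q$ is good. By \eqref{eq:dense} and
Theorem~\ref{thm:main}\,\textit{ii)}, $\iota_Q$ maps $\XiS(Y_Q)$ into
$\XiS(X)$. The two preceding cases apply to $Y_Q$, so \eqref{eq:c}
shows that every Borel subgroup of $Q$ is good.

Now let $B'$ be arbitrary. Let $\pi_1,\dots,\pi_N$ be the
$\mathbb P^1$-fibrations of the flag variety given by a reduced word
for the longest element of $W$. Put $F_0=\{B'\}$ and
$F_i=\pi_i^{-1}\pi_i(F_{i-1})$. These sets are closed and irreducible,
and $F_N$ is the flag variety. Suppose that a nonempty open subset
$O\subseteq F_i$ consists of good points. By the previous paragraph,
so does $\pi_i^{-1}\pi_i(O)$. This set is open in $F_i$ and meets
$F_{i-1}$. By descending induction, $B'$ is good.
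\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $z\in Z$ be general, with images $x\in X$ and $y\in Y$. Then
$Pz\cong Px$. Hence the quotient $Y_0$ of $Px$ by the unipotent
radical of $P$ maps onto $My$. Restriction of semiinvariants gives
$\Xi(Y)\subseteq\Xi(My)$. By (F4) and Lemma~\ref{lem:int}, every map
in the chain
\[
\fa_Y=\fa_{My}\subseteq\fa_{Y_0}\xrightarrow{\ \iota_P\ }
\fa_{Gx}\subseteq\fa_X
\]
is admissible and integral. Theorem~\ref{thm:main} extends each to a
compatible homomorphism of dual groups, and we take $\eta$ to be their
composition. Its kernel is finite because that of $\phi_Y$ is.
\end{proof}

\begin{remarks}
\textit{i)} Conjugation cannot be avoided in Theorem~\ref{thm:B}. Let
$G=\mathrm{SL}(3)$, and let $X$ consist of the decompositions
$k^3=D\oplus E$ into a line and a plane. Let $P$ be the stabilizer of
a plane $E_0$ and $Z=\{D\subset E_0\}$. The map
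$(D,E)\mapsto(D,E\cap E_0)$ sends $Z$ onto the variety $Y$ of pairs of
distinct lines in $E_0$. Here $\fa_Y=\CC\al_1$ and
$\fa_X=\CC(\al_1+\al_2)$.

\textit{ii)} For $P=B$, the theorem shows that the weight lattice of
every $B$-orbit in $X$ is $W$-conjugate to a sublattice of $\XiS(X)$.
This is false for $\Xi(X)$. If $\mathrm{GL}(2)$ acts on the
nondegenerate forms $as^2+2bst+ct^2$, then $\Xi(X)=2\Lambda$, but $b$
has weight $\det^{\pm1}$ on the $B$-orbit $\{a=0\}$.
\end{remarks}

\section{Appendix: The lattice of spherical roots}\label{sec:app}

Here we prove Lemma~\ref{lem:sat}. It amounts to the linear
independence of $\Sigma$ in $\ZZ S/p\ZZ S$ for every prime $p$.

Replace each $\si$ of type $\sD_2$ by the two elements of
$\Gamma(\si)$, regarded as roots of type $\sA_1$. It suffices to treat
the new set. Its elements occur in Table~\ref{tab} and have connected
supports. They are orthogonal to $S^p$, and their mutual scalar
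products are nonpositive by Theorem~\ref{thm:KS}\,\textit{iii)}.

Suppose that $\sum_{\si\in\Sigma_0}c_\si\si\equiv0$ modulo $p$, where
$\Sigma_0$ is a nonempty subset and no $c_\si$ vanishes modulo $p$. We
may assume that the union $S_0$ of the supports is connected. For
$\si,\tau\in\Sigma_0$ the following hold.

\begin{enumerate}[label=(\alph*)]
\item A simple root with coefficient $1$ in $\si$ lies in the support
of another element of $\Sigma_0$.
\item A simple root outside $|\si|$ and adjacent to it is not in
$S^p$.
\item If $\si\ne\tau$ and $|\si|\subseteq|\tau|$, then $|\tau|$ has a
multiple edge, and the end of $|\tau|$ which is a long root is not in
$|\si|$.
\end{enumerate}

The first two are clear. For (c), suppose that $\tau$ is not of type
$\sG_2'$. Then $(\tau,\al)\ge0$ for all $\al\in|\tau|$, so
$(\si,\tau)\le0$ forces $|\si|$ to be orthogonal to $\tau$. Now
$|\si|\not\subseteq S^p$, and the only elements of
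$|\tau|\setminus S^p$ which can be orthogonal to $\tau$ are $\al_n$ in
type $\sB_n$ and $\al_1$ in type $\sC_n$. In the first case
$\al_1\notin|\si|$. In the second, $\al_2\notin|\si|$, and so
$\si=\al_1$. If $\tau$ is of type $\sG_2'$, then $\al_2\notin S^p$ and
$(\al_2,\tau)>0$, which leaves only $\si=\al_1$. This proves (c).

\emph{Case 1: $S_0$ has no branch point.} Let $\al$ be an end of $S_0$
which is a root of maximal length. The supports containing $\al$ are
nested, so by (c) only one element of $\Sigma_0$ involves $\al$. By
the table, its coefficient is $1$. This contradicts (a).

From now on $S_0$ has a branch point $\beta$. Only the types $\sA_n$
and $\sD_{n\ge3}$ occur, and no two supports are nested.

\emph{Case 2: some $\si\in\Sigma_0$ is of type $\sD_n$ with $n\ge4$.}
By (b), the set $K=\{\al_2,\dots,\al_n\}\subset|\si|$ is a connected
component of $S^p$, and every support meeting $K$ contains it. By (a),
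some $\tau\ne\si$ has such a support. The table gives
$|\tau|\cap S^p=K$ and leaves two possibilities. Either $n=4$ and
$\tau$ is of type $\sA_5$, or $n=5$ and $\tau$ is of type $\sD_5$ and
prolongs another arm of $K$. In both cases $\tau$ is unique; for $n=5$
this is because one arm of $S_0$ has length one. Compare the
coefficients of $\si$ and $\tau$ at $\al_2,\al_3$ if $n=4$, and at
$\al_4,\al_5$ if $n=5$. Up to order they form the matrix
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Hence
$c_\si\equiv c_\tau\equiv0$, a contradiction.

\emph{Case 3: only the types $\sA_n$ and $\sD_3$ occur.} All supports
are paths whose ends have coefficient $1$. By (a), each end of $S_0$
lies in two supports. They are not nested, so they pass through
$\beta$ and continue into the two other arms. By (b), the neighbors of
$\beta$ on these arms are not in $S^p$. Using all three ends, we see
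that no neighbor of $\beta$ is in $S^p$. So an element of $\Sigma_0$
whose support passes through $\beta$ is of type $\sA_3$, with $\beta$
in the middle. It follows that $S_0$ is of type $\sD_4$ and that
$\Sigma_0$ contains its three roots of type $\sA_3$. By (c) it
contains nothing else. The relation now says that $c_i+c_j\equiv0$ for
$i\ne j$ and $c_1+c_2+c_3\equiv0$. So all $c_i$ vanish modulo $p$, a
contradiction. Lemma~\ref{lem:sat} is proved.\qed

\end{document}
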